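# Value of Information in Feedback Control: Quantization, Dropouts, and Delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** A data packet in a real network has finite length, may be lost, and may arrive late. To our knowledge, the least regulation cost attainable under these effects has been characterized only for scalar or isotropic plants. We characterize it for every partially observed, time-varying, multi-dimensional Gauss–Markov process, over any acknowledged network whose rates, dropouts, and in-order delays form an arbitrary exogenous process. We prove that every policy, however nonlinear and whatever it signals through silence, is dominated by a linear Gaussian policy. The latter uses no more information and has no larger error covariance, simultaneously at every time and on every history of the network. The optimum is described by a forward and a backward matrix recursion coupled through reverse water-filling. Every solution of these recursions is globally optimal, and its water level gives the value of information. The resulting cost is attained exactly over a fading Gaussian channel with feedback. It is also attained by deterministic fixed-length packets with a logarithmic overhead.

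## 1. Introduction

A controller that is fed through a network can act only on what the network lets through. Soleymani, Baras, and Hirche [1] proposed to judge each transmission by its effect on the regulation cost, and quantified this *value of information* at an equilibrium of a rate-regulation tradeoff. They neglected quantization, dropouts, and time-varying delays, so that one packet removes the whole discrepancy between the sensor and the controller. In a real network no packet does. The sensor must decide which part of the state to describe, knowing that the next packet may be short, lost, or late.

The difficulty is that capacity cannot be moved between times or between histories of the network. Each of them therefore carries its own constraint. Under one constraint on the *total* information, Gaussian policies are optimal, because a Gaussian policy with the same error covariances uses less information in total. It may, however, use more at a particular time. A policy could try to exploit this by shaping a multimodal posterior when capacity is plentiful and resolving it with a few bits when capacity is scarce. In one dimension, the entropy power inequality shows that nothing is gained. In higher dimensions that inequality sees only volumes, and is generally not tight.

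In this article, we prove that nothing is gained in any dimension. This determines the rate-regulation tradeoff over such networks, and yields a value of information that is valid against all policies.

### 1.1. Related Work

One line of work treats packets as real vectors. It includes the equilibrium in [1], the study of its global optimality in [2], an extension to random processing delays [3], and optimal encoding over erasure links [4]. Nothing below depends on these results.

A second line limits the information. Tatikonda, Sahai, and Mitter [5] connected the regulation cost with sequential rate-distortion theory. Tanaka, Mohajerin Esfahani, and Mitter [6] proved that linear Gaussian policies minimize the total directed information, and computed the minimum by semidefinite programming. Kostina and Hassibi [7] derived explicit bounds from the entropy power inequality. Atay, Chandrasekaran, and Kostina [8] showed that variable-length codes approach the total directed information within a logarithmic gap, even for nonlinear plants. These results constrain a sum or an average of rates.

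For random rates, Minero *et al.* [9] obtained conditions for stabilizability. The closest work to ours is by Khina, Kostina, Khisti, and Hassibi [10], who found the optimal distortions under individual and random rates, with acknowledgments, for processes with identical independent components. Song *et al.* [11] also treated individual rates for scalar sources. For fixed-length codes, Keeler, Linder, and Yüksel [12] studied the cost at high rates, and Khina *et al.* [13] used the log-concavity of the posterior to design scalar quantizers. We borrow that observation in Section 3.3.

Our converse differentiates entropies along a Gaussian interpolation. This method comes from proofs of the entropy power inequality [14], and was combined with optimality conditions in multiterminal information theory [15], [16]. Water-filling conditions with a constant price of information also appear in the theory of rational inattention [17].

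### 1.2. Contributions and Outline

Our main results are Theorems 1 and 2. They establish an entropy inequality on the tree of network histories, and deduce that linear Gaussian policies dominate all others at every node of this tree at once. No assumption is made on the dynamics, on the ranks of the noise covariances, or on the law of the network. Theorems 3 and 4 show that the resulting cost is operational, for Gaussian and for digital channels respectively.

Section 2 formulates the tradeoff, Section 3 contains the results and their proofs, Section 4 gives two examples, and Section 5 concludes.

### 1.3. Preliminaries

Logarithms are natural, and $\mathbf y_k=(y_0,\dots,y_k)$. We write $\mathsf I$ for mutual information, $h$ for differential entropy, and $\operatorname{mmse}(z|U)=\mathsf E\operatorname{cov}(z|U)$.

Let $z\in\mathbb R^n$ have a finite second moment. We call $z$ *smooth given* $U$ if $z=z'+\zeta$, where $\zeta$ is a nondegenerate Gaussian vector independent of $(z',U)$. Then $h(z|U)$ is finite, and the score $\rho(z|U)=\nabla_z\log p(z|U)$ has a finite second moment $\mathsf F(z|U)$, the Fisher information matrix. We use three standard facts [14]. The first two follow by integration by parts, and the third is de Bruijn's identity.

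**(F1)** $\mathsf E[\rho(z|U)(z-\mathsf E[z|U])^\top]=-I$.

**(F2)** Let $y=Az+\nu$, where $\nu\sim\mathcal N(0,\Omega)$ is independent of $(z,U)$. Let $U'$ be a function of $U$, and let $z$ and $y$ be smooth given $U$ and $U'$. Then $\mathsf E[\rho(z|U)\,|\,y,U']=A^\top\rho(y|U')$. If $\Omega\succ0$, then also $\mathsf E[-\nu\,|\,y,U']=\Omega\rho(y|U')$.

**(F3)** For any $z$ with finite second moment, let $z(t)=\sqrt{1-t}\,z+\sqrt t\,\xi$, where $\xi\sim\mathcal N(0,P)$ is independent of $(z,U)$ and $P\succ0$. For $0<t<1$,
$$\frac{d}{dt}h(z(t)|U)=\frac{\operatorname{tr}\big(P\,\mathsf F(z(t)|U)\big)-n}{2(1-t)}.$$
The entropy tends to $\frac12\log\det(2\pi eP)$ as $t\to1$. If $z$ is smooth given $U$, it tends to $h(z|U)$ as $t\to0$.

A law is *log-concave* if it has a log-concave density on some affine subspace. This property is preserved by linear maps, by convolution, and by conditioning on a convex set. Theorem 4, and only that result, uses the thin-shell theorem of Klartag and Lehec [18, Theorem 1.1]: a log-concave vector $\xi\in\mathbb R^d$ with zero mean and identity covariance satisfies $\mathsf E(|\xi|^2-d)^2\le Cd$, with $C$ an absolute constant.

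## 2. Rate-Regulation Tradeoff

The plant is that of [1]:
$$x_{k+1}=A_kx_k+B_ku_k+w_k,\qquad y_k=C_kx_k+e_k,\qquad 0\le k\le N. \tag{1}$$
Here $x_k\in\mathbb R^n$, and $x_0$, $w_k$, $e_k$ are independent Gaussian vectors, the noises having zero mean.

The network is a finite-valued process $s_0,\dots,s_N$ with an arbitrary joint law, independent of the plant noises and of $x_0$. Both ends know $\mathbf s_k$ at time $k$. A *node* $v$ at time $k$ is a value of $\mathbf s_k$ that has positive probability. Its parent $v^-$ is the corresponding value of $\mathbf s_{k-1}$, and the nodes at time zero are *roots*.

Let $a_k$ be the output that the channel produces from the transmission at time $k$. Outputs reach the controller in order. At time $k$ it has $a_0,\dots,a_{\tau_k}$, where $\tau_k\in\{-1,\dots,k-1\}$ is a function of $\mathbf s_k$ and is nondecreasing in $k$. A policy is any family of measurable maps
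$$a_k=f_k(\omega,\omega',\mathbf s_k,\mathbf y_k,\mathbf u_{k-1}),\qquad u_k=g_k(\omega,\mathbf s_k,\mathbf a_{\tau_k}). \tag{2}$$
The seed $\omega$ is shared, and $\omega'$ holds all other randomness of the sensor and the channel. The seeds are independent of the network, the plant noises, and $x_0$.

The information used at a node $v$ at time $k$, and the regulation cost, are
$$\iota_v=\mathsf I(\mathbf y_k;a_k\,|\,\omega,\mathbf a_{k-1},\mathbf s_k=v), \tag{3}$$
$$J=\frac1{N+1}\mathsf E\Big[\sum_{k=0}^{N+1}x_k^\top Q_kx_k+\sum_{k=0}^Nu_k^\top R_ku_k\Big], \tag{4}$$
with $Q_k\succeq0$ and $R_k\succ0$. For a *rate profile* $b=(b_v)$ of finite nonnegative numbers, the tradeoff is
$$J^\star(b)=\inf\{J:\ \iota_v\le b_v\text{ for all }v\}.$$

**Remark 1.** If a packet takes $K$ values, with silence counted as one of them, then $\iota_v\le\log K$. Event-triggered policies are therefore included, together with everything their silence reveals. Likewise, $\iota_v$ is at most the expected length of a prefix-free code, or the capacity of a memoryless noisy channel. A dropout is a node with $b_v=0$. If $s_k$ only says whether the packet is lost, the sensor need not know it in advance. It sends what it would send on success, and learns $s_k$ from the acknowledgment.

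## 3. Quantification of the Value of Information

We first reduce the tradeoff to an estimation problem on the nodes and introduce an equilibrium. We then prove global optimality, and finally attain the optimum over physical channels.

### 3.1. Formula of the Value of Information

Let $\bar x_k,\bar y_k$ be the state and the output when all inputs vanish, and let $z_k=\mathsf E[\bar x_k|\bar{\mathbf y}_k]-\mathsf E\bar x_k$. By Kalman filtering, $z_k=A_{k-1}z_{k-1}+\nu_k$, where $\nu_k\sim\mathcal N(0,\Omega_k)$ is independent of $\bar{\mathbf y}_{k-1}$ and $z_0=\nu_0$. For a node $v$ at time $k$, write $z_v,\nu_v,\Omega_v,A_v$ for $z_k,\nu_k,\Omega_k,A_{k-1}$, with $A_v=0$ at the roots.

Once $\mathbf s_k=v$ is fixed, induction in (2) makes $a_k$ a function $a_v$ of $(\omega,\omega',\bar{\mathbf y}_k)$. Conversely, any such family of functions can be used with any controller, since the sensor can subtract the effect of the inputs from $y_k$. Put $U_v=(U_{v^-},a_v)$, with $U_{v^-}=\omega$ at the roots, and let $D_v=\operatorname{mmse}(z_v|U_v)$. Then
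$$z_v=A_vz_{v^-}+\nu_v,\qquad \nu_v\text{ is independent of }(z_{v^-},U_{v^-}),\qquad \mathsf I(z_v;U_v|U_{v^-})\le\iota_v. \tag{5}$$

Define the regulator by $S_{N+1}=Q_{N+1}$ and
$$\Lambda_k=B_k^\top S_{k+1}B_k+R_k,\quad L_k=\Lambda_k^{-1}B_k^\top S_{k+1}A_k,\quad \Gamma_k=L_k^\top\Lambda_kL_k,$$
$$S_k=Q_k+A_k^\top S_{k+1}A_k-\Gamma_k.$$
With $\Phi_{k,j}=A_{k-1}\cdots A_j$, give a node $v$ at time $j$ the weight
$$G_v=\frac1{N+1}\sum_{k=j+1}^N\mathsf P(\mathbf s_j=v,\ \tau_k=j)\,\Phi_{k,j}^\top\Gamma_k\Phi_{k,j}. \tag{6}$$

**Lemma 1.** *There is a constant $J_0$, independent of the policy, such that $J\ge J_0+\sum_v\operatorname{tr}(G_vD_v)$. Equality holds under the certainty-equivalent control $u_k=-L_k\mathsf E[x_k|\omega,\mathbf s_k,\mathbf a_{\tau_k}]$.*

*Proof.* Assume $J<\infty$. Completing the square shows that $(N+1)J$ is a constant plus $\sum_k\mathsf E[(u_k+L_kx_k)^\top\Lambda_k(u_k+L_kx_k)]$.

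Fix a history $\mathbf s_k$ with $\tau_k=j\ge0$, and let $v=\mathbf s_j$. Both $u_k$ and $x_k-\bar x_k$ are functions of $U_v$. The $k$th term is thus at least $\operatorname{tr}(\Gamma_k\operatorname{mmse}(\bar x_k|U_v))$, with equality under the stated control. Since $\bar x_k-\Phi_{k,j}z_j$ is independent of $(\omega,\omega',\bar{\mathbf y}_j)$, this error covariance is $\Phi_{k,j}D_v\Phi_{k,j}^\top$ plus a constant. When $\tau_k=-1$, it is a constant. Averaging over the histories gives the claim. ∎

Thus delays affect only $J_0$ and the weights. For $r\ge0$, consider the compact set
$$\mathcal T(r)=\{T:\ 0\prec T\preceq I,\ \det T\ge e^{-2r}\}.$$

**Definition 1 (Gaussian value).** Let $\mathcal G(b)$ be the compact set of families $(P_v)$ generated by
$$M_v=A_vP_{v^-}A_v^\top+\Omega_v \tag{7}$$
and $P_v=M_v^{1/2}T_vM_v^{1/2}$, with $T_v\in\mathcal T(b_v)$. Set
$$V(b)=\min_{P\in\mathcal G(b)}\sum_v\operatorname{tr}(G_vP_v). \tag{8}$$

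Each $P\in\mathcal G(b)$ is realized by a *linear Gaussian encoder*. Write $z_v-\mathsf E[z_v|U_{v^-}]=M_v^{1/2}\eta_v$, with $\eta_v$ standard Gaussian and independent of $U_{v^-}$. If $M_v$ is singular, the sensor completes $\eta_v$ with private noise. Let $a_v$ be $(T_v^{-1}-I)^{1/2}\eta_v$ plus independent standard Gaussian noise. Then $D_v=P_v$ and $\iota_v\le-\frac12\log\det T_v\le b_v$.

We next recall reverse water-filling. Given $M,\Theta\succ0$ and $r\ge0$, choose $F$ with $M=F\operatorname{diag}(\sigma_i)F^\top$ and $\Theta=(FF^\top)^{-1}$. The $\sigma_i$ are the eigenvalues of $\Theta M$. The *water level* $\lambda$ is the least positive number with $\frac12\sum_i\log^+(\sigma_i/\lambda)\le r$. Put
$$\mathsf W_r(M,\Theta)=F\operatorname{diag}(\min\{\sigma_i,\lambda\})F^\top,\qquad \mathsf X_r(M,\Theta)=F^{-\top}\operatorname{diag}(\min\{1,\lambda/\sigma_i\})F^{-1}.$$

**Lemma 2.** *The matrices $P=\mathsf W_r(M,\Theta)$ and $X=\mathsf X_r(M,\Theta)$ depend continuously on $(M,\Theta)$, and have the following properties.*

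1. *$P$ uniquely minimizes $\operatorname{tr}(\Theta P')$ over $P'\in M^{1/2}\mathcal T(r)M^{1/2}$, and $X$ uniquely minimizes $\operatorname{tr}(X'M)$ over $X'\in\Theta^{1/2}\mathcal T(r)\Theta^{1/2}$. The two minima are equal, and $\det M=e^{2r}\det P$.*
2. *There is $Z\succeq0$ with $\lambda P^{-1}=\Theta+Z$, $\lambda M^{-1}=X+Z$, and $ZM=ZP$.*

*Proof.* Continuity follows by taking $F$ to be $\Theta^{-1/2}$ times an orthogonal matrix and using the functional calculus. For the rest, change coordinates so that $F=I$.

The entry $P_{ii}$ uniquely minimizes $t-\lambda\log t$ on $(0,\sigma_i]$. By Hadamard's inequality, every feasible $P'$ therefore satisfies
$$\operatorname{tr}P'\ge\operatorname{tr}P+\lambda\log\frac{\prod_iP'_{ii}}{\det P}\ge\operatorname{tr}P,$$
with equality only if $P'=P$. The same argument with $\sigma_it-\lambda\log t$ on $(0,1]$ applies to $X$. Both minima equal $\sum_i\min\{\sigma_i,\lambda\}$. Finally, take $Z=\operatorname{diag}((\lambda/\sigma_i-1)^+)$. ∎

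Call the data *regular* if all $\Omega_v$ and $G_v$ are positive definite. This restriction is removed in Theorem 2.

**Definition 2 (Equilibrium and value of information).** For regular data, an *equilibrium* is a family $(M_v,P_v,\Theta_v,X_v)$ that satisfies the forward equation (7), the backward equation
$$\Theta_v=G_v+\sum_{c:\,c^-=v}A_c^\top X_cA_c, \tag{9}$$
and the conditions $P_v=\mathsf W_{b_v}(M_v,\Theta_v)$ and $X_v=\mathsf X_{b_v}(M_v,\Theta_v)$. The *value of information* at $v$ is $\operatorname{VoI}_v=2\lambda_v$, where $\lambda_v$ is the water level at $v$.

An equilibrium can be computed by alternating two sweeps. A *backward sweep* keeps $(M,P)$ and recomputes $(\Theta,X)$, from the leaves, by (9) and $X_v=\mathsf X_{b_v}(M_v,\Theta_v)$. A *forward sweep* keeps $(\Theta,X)$ and recomputes $(M,P)$, from the roots, by (7) and $P_v=\mathsf W_{b_v}(M_v,\Theta_v)$.

**Proposition 1.** *For regular data, an equilibrium exists. Starting from any element of $\mathcal G(b)$, the sweeps decrease $\sum_v\operatorname{tr}(G_vP_v)$ to its value at an equilibrium.*

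*Proof.* Equations (7) and (9) alone imply
$$\sum_v\operatorname{tr}(G_vP_v)-\sum_v\operatorname{tr}(X_v\Omega_v)=\sum_v\big[\operatorname{tr}(\Theta_vP_v)-\operatorname{tr}(X_vM_v)\big]. \tag{10}$$
By Lemma 2, every bracket is nonnegative after a backward sweep and nonpositive after a forward sweep. The two sums on the left, updated in turn, thus form one nonincreasing nonnegative sequence. Hence all brackets tend to zero.

The iterates stay in a compact set of positive definite matrices. Indeed, $M_v\succeq\Omega_v$ and $\Theta_v\succeq G_v$, and both are bounded by their values for $b=0$. Moreover, $e^{-2b_v}M_v\preceq P_v\preceq M_v$, and similarly for $X_v$.

Take a limit point of the iterates that follow backward sweeps. It satisfies (7), (9), $X_v=\mathsf X_{b_v}(M_v,\Theta_v)$, and $\operatorname{tr}(\Theta_vP_v)=\operatorname{tr}(X_vM_v)$. Uniqueness in Lemma 2 gives $P_v=\mathsf W_{b_v}(M_v,\Theta_v)$. ∎

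### 3.2. Global Optimality

The next theorem compares an equilibrium with an arbitrary policy.

**Theorem 1.** *Let the data be regular, and fix any equilibrium for $b$. Every family $(z_v,U_v)$ satisfying (5) with finite $\iota_v$ obeys*
$$\sum_v\operatorname{tr}(G_vD_v)\ \ge\ \sum_v\operatorname{tr}(G_vP_v)-\sum_v\operatorname{VoI}_v\,(\iota_v-b_v). \tag{11}$$
*In particular, every equilibrium is globally optimal.*

*Proof.* We move the prior and the posterior at every node toward their Gaussian counterparts. With $\xi$ standard Gaussian and independent of everything else, let
$$z_v^-(t)=\sqrt{1-t}\,z_v+\sqrt t\,M_v^{1/2}\xi,\qquad z_v^+(t)=\sqrt{1-t}\,z_v+\sqrt t\,P_v^{1/2}\xi,$$
$$\psi(t)=\sum_v2\lambda_v\big[h(z_v^-(t)|U_{v^-})-h(z_v^+(t)|U_v)\big].$$

We first find the endpoint values. By (F3) and Lemma 2, $\psi(t)\to\sum_v2\lambda_vb_v$ as $t\to1$. Since $\Omega_v\succ0$, the vector $z_v$ is smooth given $U_{v^-}$, so the first entropy tends to $h(z_v|U_{v^-})$ as $t\to0$. The second entropy is at least $h(z_v|U_v)+\frac n2\log(1-t)$. By (5),
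$$\limsup_{t\to0}\psi(t)\le\sum_v2\lambda_v\iota_v.$$
It therefore suffices to prove, for $0<t<1$, that
$$\psi'(t)\le\sum_v\operatorname{tr}\big(G_v(D_v-P_v)\big). \tag{12}$$

Fix $t$. Write $\mathsf F_v^-=\mathsf F(z_v^-(t)|U_{v^-})$ and $\mathsf F_v^+=\mathsf F(z_v^+(t)|U_v)$, and define
$$H_v^-=M_v\mathsf F_v^-M_v-M_v,\qquad H_v^+=P_v\mathsf F_v^+P_v-P_v.$$
By (F3) and part 2 of Lemma 2,
$$\begin{aligned}(1-t)\psi'(t)&=\sum_v\lambda_v\big[\operatorname{tr}(M_v^{-1}H_v^-)-\operatorname{tr}(P_v^{-1}H_v^+)\big]\\&=\sum_v\operatorname{tr}\big(Z_v(H_v^--H_v^+)\big)+\sum_v\big[\operatorname{tr}(X_vH_v^-)-\operatorname{tr}(\Theta_vH_v^+)\big].\end{aligned} \tag{13}$$
We bound this expression in three steps.

*Transmission.* Jointly with $U_v$, the vector $z_v^-(t)$ is distributed as $z_v^+(t)$ plus independent Gaussian noise of covariance $t(M_v-P_v)$. Also, $U_{v^-}$ is a function of $U_v$. By (F2) and Jensen's inequality, $\mathsf F_v^-\preceq\mathsf F_v^+$. From $Z_vM_v=Z_vP_v$ we get $M_vZ_vM_v=P_vZ_vP_v$, and hence
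$$\operatorname{tr}\big(Z_v(H_v^--H_v^+)\big)=\operatorname{tr}\big(P_vZ_vP_v(\mathsf F_v^--\mathsf F_v^+)\big)\le0. \tag{14}$$

*Prediction.* Let $c$ be a child of $v$. By (5) and (7), jointly with $U_v$, the vector $z_c^-(t)$ is distributed as $y=A_cz_v^+(t)+\nu$, where $\nu\sim\mathcal N(0,\Omega_c)$ is independent of $(z_v^+(t),U_v)$. The two identities in (F2) give
$$M_c\,\rho(y|U_v)=(A_cP_vA_c^\top+\Omega_c)\rho(y|U_v)=\mathsf E\big[A_cP_v\,\rho(z_v^+(t)|U_v)-\nu\ \big|\ y,U_v\big].$$
Taking second moments, we find $M_c\mathsf F_c^-M_c\preceq A_cP_v\mathsf F_v^+P_vA_c^\top+\Omega_c$. Equivalently, $H_c^-\preceq A_cH_v^+A_c^\top$. At a root, $z_v^-(t)$ has law $\mathcal N(0,M_v)$ and is independent of $\omega$, so $H_v^-=0$. Since $X_c\succeq0$, equation (9) yields
$$\sum_v\big[\operatorname{tr}(X_vH_v^-)-\operatorname{tr}(\Theta_vH_v^+)\big]\le-\sum_v\operatorname{tr}(G_vH_v^+). \tag{15}$$

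*Estimation.* The error $\tilde z=z_v^+(t)-\mathsf E[z_v^+(t)|U_v]$ has covariance $(1-t)D_v+tP_v$. The second moment of $P_v\rho(z_v^+(t)|U_v)+\tilde z$ is positive semi-definite. By (F1), this says that
$$-H_v^+\preceq(1-t)(D_v-P_v). \tag{16}$$

Substituting (14)–(16) into (13) proves (12), and hence (11). ∎

**Remark 2.** The water levels may rise and fall arbitrarily from node to node. In the classical argument for the total information, the non-Gaussianity of the posteriors cancels by telescoping, which fails when the levels rise. Here the cancellation takes place between matrices, in (15), and is supplied by the backward equation.

To treat general data and all weights at once, we relax Definition 1. Let $\mathcal R(b)$ consist of the families $(P_v)$ for which there are $M_v$ with
$$0\prec P_v\preceq M_v,\qquad M_v\succeq A_vP_{v^-}A_v^\top+\Omega_v,\qquad \det M_v\le e^{2b_v}\det P_v.$$
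Let $\mathcal D(b)$ be the closure of the set of families $(D_v)$ such that $D_v\succeq P_v$ at all nodes for some $P\in\mathcal R(b)$.

**Lemma 3.** *The set $\mathcal D(b)$ is convex. For each $D\in\mathcal D(b)$ there is $P'\in\mathcal G(b)$ with $P'_v\preceq D_v$ for all $v$.*

*Proof.* The geometric mean $Y\#Y'$ of positive definite matrices is the largest symmetric $H$ with $\left(\begin{smallmatrix}Y&H\\H&Y'\end{smallmatrix}\right)\succeq0$. It satisfies $\det(Y\#Y')=\sqrt{\det Y\det Y'}$ and $Y\#Y'\preceq(Y+Y')/2$ [19, Ch. 4]. The extremal property shows that $\#$ is monotone. It also shows that $A(P\#P')A^\top+\Omega\preceq M\#M'$ whenever $APA^\top+\Omega\preceq M$ and $AP'A^\top+\Omega\preceq M'$. Thus $\mathcal R(b)$ is closed under nodewise geometric means. The closed set $\mathcal D(b)$ is then midpoint convex, and hence convex.

Since $\mathcal G(b)$ is compact, it suffices to prove the second claim for $D=P\in\mathcal R(b)$. Proceed from the roots. Given $P'_{v^-}\preceq P_{v^-}$, equation (7) produces $M'_v\preceq M_v$. Put $E=P_v^{-1}-M_v^{-1}$ and $T_v=(I+M_v'^{1/2}EM_v'^{1/2})^{-1}$. Then
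$$\det T_v^{-1}\le\det(I+EM_v)\le e^{2b_v}.$$
The map $M\mapsto(M^{-1}+E)^{-1}$, extended to singular $M$ by continuity, is monotone. Therefore $P'_v=M_v'^{1/2}T_vM_v'^{1/2}\preceq P_v$. ∎

For $0<\epsilon\le1$, choose an equilibrium for the regular data $(\Omega_v+\epsilon I,\,G_v+\epsilon I)$. Denote its cost by $V_\epsilon$ and its values of information by $\operatorname{VoI}_v^\epsilon$. The latter are bounded in $\epsilon$, because $\lambda_v\le\operatorname{tr}(\Theta_vM_v)$.

**Theorem 2.** *The following hold for every plant, network, and rate profile $b$.*

1. *For every policy with $\iota\le b$, there is a linear Gaussian encoder with $\iota\le b$ whose error covariances satisfy $P_v\preceq D_v$ at all nodes simultaneously.*
2. *$J^\star(b)=J_0+V(b)$. The infimum is attained by a linear Gaussian encoder and certainty-equivalent control.*
3. *$V(b)\le V_\epsilon\le V(b)+O(\epsilon)$. If $\operatorname{VoI}$ is any limit point of $\operatorname{VoI}^\epsilon$ as $\epsilon\to0$, then every policy with finite $\iota$ satisfies*
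$$J\ge J_0+V(b)-\sum_v\operatorname{VoI}_v\,(\iota_v-b_v).$$

*Proof.* Let $\zeta_v=A_v\zeta_{v^-}+\sqrt\epsilon\,\xi_v$, where the $\xi_v$ are standard Gaussian and independent of each other and of everything else. By data processing, $(z_v+\zeta_v,U_v)$ satisfies (5) with noise covariances $\Omega_v+\epsilon I$ and the same $\iota_v$. Its error covariances are $D_v+\operatorname{cov}\zeta_v$, and $D_v\preceq\operatorname{cov}z_v$. Theorem 1 therefore gives
$$\sum_v\operatorname{tr}(G_vD_v)+O(\epsilon)\ge V_\epsilon-\sum_v\operatorname{VoI}_v^\epsilon(\iota_v-b_v), \tag{17}$$
with the $O(\epsilon)$ term uniform over policies. The regularized equilibrium belongs to $\mathcal R(b)$. By Lemma 3,
$$V_\epsilon\ge\inf_{P\in\mathcal R(b)}\sum_v\operatorname{tr}(G_vP_v)\ge V(b). \tag{18}$$

Let $\epsilon\to0$ in (17) and use Lemma 1. This proves the inequality in part 3, and shows that $J^\star(b)\ge J_0+V(b)$. The encoder realizing a minimizer of (8) attains this bound, which proves part 2. Applying (17) to that encoder gives $V_\epsilon\le V(b)+O(\epsilon)$.

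For part 1, note that (17) and (18) hold for *all* weights $G_v\succeq0$, not only those in (6). If $\iota\le b$, they give
$$\sum_v\operatorname{tr}(G_vD_v)\ge\inf_{D'\in\mathcal D(b)}\sum_v\operatorname{tr}(G_vD'_v).$$
If $D$ were outside the closed convex set $\mathcal D(b)$, a separating functional would violate this inequality. Its weights would be positive semi-definite, because $\mathcal D(b)$ is closed upward. Hence $D\in\mathcal D(b)$, and Lemma 3 completes the proof. ∎

**Remark 3.** By part 3, no policy can gain more than $\operatorname{VoI}_v$ per additional nat delivered at $v$. If information is sold at these prices, the optimal linear Gaussian policy minimizes $J+\sum_v\operatorname{VoI}_v\iota_v$ over all policies. At an equilibrium, the $i$th eigendirection is described exactly when its marginal benefit $2\sigma_i$ exceeds $\operatorname{VoI}_v$. This is the counterpart, for finite packets, of the cost-benefit rule in [1].

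### 3.3. Attainment over Physical Channels

Consider first a fading Gaussian channel with feedback. In slot $k$, the output $a_k$ is the path of $dr_t=\phi_t\,dt+d\beta_t$ on $[0,1]$, where $\beta$ is a Brownian motion. The sensor sees this path causally. The received energy, which includes the fading gain, is limited by $\mathsf E[\int_0^1\phi_t^2dt\,|\,\mathbf s_k=v]\le2b_v$.

**Theorem 3.** *Over this channel, the least regulation cost is exactly $J_0+V(b)$, and a linear policy attains it.*

*Proof.* With or without feedback, the information carried by this channel is at most half the input energy [20]. Thus $\iota\le b$, and Theorem 2 gives the lower bound.

To attain it, we realize the optimal encoder by the Schalkwijk–Kailath feedback scheme [21]. Rotate $\eta_v$ so that $T_v^{-1}-I=\operatorname{diag}(\gamma_i)$, and divide the slot into $n$ equal parts. In the $i$th part, send $\phi_t=\sqrt{n\gamma_i}\,(\eta_{v,i}-\hat\eta_t)$, where $\hat\eta_t$ is the conditional mean of $\eta_{v,i}$ given the output so far. The subtracted term is known to the receiver. The output is therefore equivalent to observing $\sqrt{\gamma_i}\,\eta_{v,i}$ in unit Gaussian noise. The total energy is
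$$\sum_i\int_0^{1/n}\frac{n\gamma_i\,dt}{1+n\gamma_it}=-\log\det T_v\le2b_v.\qquad∎$$

For digital packets, we need a quantizer that matches water-filling for non-Gaussian posteriors. That Gaussian codebooks suit non-Gaussian sources is a classical idea [22]. The next two lemmas give the one-shot form that we need.

**Lemma 4.** *There is an absolute constant $c_0$ with the following property. Let $T=\operatorname{diag}(t_i)$ with $0<t_i<1$ and $\det T=e^{-2s}$. Suppose $m=\sum_i(1-t_i)\ge\frac12$, and put $g(x)=\sum_it_i(1-t_i)x_i^2$. Then there is a random set $\mathcal C$ of at most $c_0\sqrt m\,e^s$ points such that, for every $x$,*
$$\mathsf E\operatorname{dist}(x,\mathcal C)^2\le x^\top Tx+c_0\Big(1+\frac{(g(x)-m)^2}{m}\Big).$$

*Proof.* Write $g=g(x)$, and call $\operatorname{dist}(x,\mathcal C)^2-x^\top Tx$ the excess. All implied constants are absolute.

*A deterministic part.* We first find at most $1+2e^s$ points that give excess $O(m+g^2/m)$. Let $\mathcal I=\{i:t_i\le\frac12\}$ and $d=|\mathcal I|$. Reproduce the other coordinates by zero, which adds at most $2g\le m+g^2/m$ to the excess. If $d=0$, this suffices. Otherwise, for $j\ge0$, let
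$$E_j=\Big\{k\in\mathbb Z^{\mathcal I}:\ \sum_it_ik_i^2\le4^{-j}d/2000\Big\}.$$
Since $\sum_{l\in\mathbb Z}e^{-400t_il^2}\le1+\sqrt{\pi/(400t_i)}\le0.8\,t_i^{-1/2}$ for $i\in\mathcal I$, we have
$$|E_0|\le(0.8\,e^{1/5})^de^s\le e^s.$$
Counting along each ray from the origin shows that $E_j$ has at most $2^{-j}|E_0|$ nonzero points. Take the union of the sets $\Delta_jE_j$, where $\Delta_j^2=4000\cdot16^jm/d$.

Given $x$, let $j\ge0$ be least with $g\le4^jm$, and round each $x_i/\Delta_j$, $i\in\mathcal I$, toward zero. The result lies in $E_j$, because $\sum_{i\in\mathcal I}t_ix_i^2\le2g$. The squared rounding error is at most $d\Delta_j^2\le4000(m+16g^2/m)$.

*A random part.* Add $\lceil\sqrt m\,e^s\rceil$ independent copies of $Y=rY_0$. Here $Y_0\sim\mathcal N(0,T^{-1}-I)$, and $r$ is an independent Cauchy variable with center $1$ and scale $m^{-1/2}$.

Let $\kappa=10+|g-m|/\sqrt m$. We must show that the expected excess is $O(\kappa^2)$. If $\kappa>\sqrt m/10$, the deterministic part already does this. Assume therefore that $\kappa\le\sqrt m/10$, so that $\sqrt m\ge100$ and $|g-m|\le m/10$.

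Given $r$, let $q$ be the density of $Y$, and let $\tilde q$ be the density of $\mathcal N((I-T)x,\,r^2(I-T))$. Direct computation gives
$$\frac{q(y)}{\tilde q(y)}=e^{-s}\exp\frac{|x-y|^2-x^\top Tx}{2r^2}.$$
Under $\tilde q$, we can write $x-Y=Tx+r\zeta$ with $\zeta\sim\mathcal N(0,I-T)$. Then $|x-Y|^2-x^\top Tx$ equals
$$\chi(r)=r^2|\zeta|^2+2r\,\zeta^\top Tx-g.$$
Consequently, with $r$ and $\zeta$ independent,
$$\mathsf P\big(|x-Y|^2-x^\top Tx\le u\big)\ge e^{-s}\,\mathsf P\big(0\le\chi(r)\le u\big). \tag{19}$$

The variable $|\zeta|^2$ has mean $m$ and variance at most $2m$. The variable $\zeta^\top Tx$ has mean zero and variance at most $g\le1.1m$. By Chebyshev's inequality, with probability at least $\frac12$, both lie within $3\sqrt m$ of their means.

On that event, $|\chi(1)|\le\kappa\sqrt m$, and $m/2\le\chi'\le4m$ on $[\frac12,\frac32]$. Thus $\chi$ covers $[0,\kappa\sqrt m]$ as $r$ ranges over $|r-1|\le4\kappa/\sqrt m$. On this range the density of $r$ is at least $\sqrt m/(17\pi\kappa^2)$. It follows that
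$$\mathsf P\big(0\le\chi(r)\le u\big)\ge\frac12\cdot\frac u{4m}\cdot\frac{\sqrt m}{17\pi\kappa^2}\ge\frac u{430\,\kappa^2\sqrt m},\qquad0\le u\le\kappa\sqrt m.$$

By (19), for such $u$, the excess exceeds $u$ with probability at most $e^{-u/(430\kappa^2)}$. The deterministic part always bounds it by $O(m)$. Its mean is therefore at most
$$430\kappa^2+O(m)\,e^{-\sqrt m/(430\kappa)}=O(\kappa^2),$$
where we used $e^{-y}\le y^{-2}$. ∎

**Lemma 5.** *There is an absolute constant $c\ge1$ with the following property. If $x\in\mathbb R^n$ is log-concave with covariance $\Sigma$, and $T\in\mathcal T(r)$, then some set $\mathcal C$ of at most $c\sqrt{1+\min\{r,n\}}\,e^r$ points satisfies $\mathsf E\operatorname{dist}(x,\mathcal C)^2\le\operatorname{tr}(T\Sigma)$.*

*Proof.* We may assume that $x$ has zero mean and that $\Sigma=\operatorname{diag}(\sigma_i)\ne0$. Let $s=r+c_1$, with $c_1\ge1$ fixed below. Rescale $x$ so that the numbers $t_i=\min\{1,1/\sigma_i\}$ have product $e^{-2s}$. Each $t_i$ minimizes $\sigma_it-\log t$ on $(0,1]$. Hadamard's inequality thus gives
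$$\operatorname{tr}(T\Sigma)\ge\sum_it_i\sigma_i+2c_1. \tag{20}$$

Reproduce the coordinates with $t_i=1$ by zero, and apply Lemma 4 to the others. This is allowed, since $1-e^{-2s}\le m\le\min\{n,2s\}$.

On these coordinates, $\xi_i=\sqrt{t_i}\,x_i$ defines a log-concave vector with identity covariance. With $\mathcal I_u=\{i:1-t_i>u\}$, we have
$$g(x)-m=\int_0^1\sum_{i\in\mathcal I_u}(\xi_i^2-1)\,du.$$
Jensen's inequality and the thin-shell theorem give $\mathsf E(g(x)-m)^2\le C\int_0^1|\mathcal I_u|\,du=Cm$. Some realization of the random set therefore has mean-square error at most $\sum_it_i\sigma_i+c_0(1+C)$. Choose $c_1\ge c_0(1+C)/2$ and use (20). The bound on $m$ gives the stated size. ∎

**Theorem 4.** *Suppose that the packet at each node $v$ takes $K_v\ge1$ values, and let $J_K$ be the least regulation cost. If*
$$K_v\ge c\sqrt{1+\min\{b_v,n\}}\;e^{b_v}\quad\text{whenever }b_v>0,$$
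*then a deterministic policy achieves $J\le J_0+V(b)$. Consequently,*
$$J_0+V(\log K)\ \le\ J_K\ \le\ J_0+V\Big(\big[\log K-\tfrac12\log(1+\log K)-\log c\big]^+\Big),$$
*where the profiles are evaluated node by node. The constant $c$ does not depend on the plant, the dimension, the horizon, or the network.*

*Proof.* In the regularized equilibria, write $X_v=\Theta_v^{1/2}T_v\Theta_v^{1/2}$ with $T_v\in\mathcal T(b_v)$. Let $\epsilon\to0$ along a sequence on which all $T_v$ converge. We obtain positive semi-definite matrices of the same form that satisfy (9). By (10) and Theorem 2, they satisfy $\sum_v\operatorname{tr}(X_v\Omega_v)=V(b)$.

We build the encoder from the roots, keeping the conditional law of $z_v$ given the previous packets log-concave. At a root, this law is Gaussian. If $b_v=0$, then $X_v=\Theta_v$ and nothing is sent. Otherwise, apply Lemma 5 with $T_v$ to the conditional law of $\Theta_v^{1/2}z_v$. Send the index of the nearest point, breaking ties by the smallest index.

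The cells of this quantizer are convex, so the posterior is log-concave. By (5), so is the prior at every child. Averaging over the previous packets, we obtain
$$\operatorname{tr}(\Theta_vD_v)\le\operatorname{tr}\big(X_v(A_vD_{v^-}A_v^\top+\Omega_v)\big).$$
Summing over $v$ and using (9) gives
$$\sum_v\operatorname{tr}(G_vD_v)\le\sum_v\operatorname{tr}(X_v\Omega_v)=V(b).$$
Lemma 1 proves the first claim, and with it the upper bound on $J_K$. The lower bound is Theorem 2 with $b_v=\log K_v$. ∎

**Remark 4.** Let $q$ independent copies of the plant share the network. A block-diagonal copy of an equilibrium is an equilibrium for the profile $qb$. By Theorem 2, the value of the joint problem is therefore $qV(b)$. The cost $J_0+V(b)$ per plant cannot be improved with $qb_v$ nats per packet, and it is achieved with $qb_v+O(\log q)$ nats. The same argument applies to any weights $G_v\succeq0$. It gives the exact single-letter tradeoff for sequential block coding of vector Gauss–Markov sources under individual, and possibly random, rates.

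## 4. Examples

We specify both examples directly by their estimation data.

In the first example, each $A_v$ is a multiple of an orthogonal matrix, and each $\Omega_v$ and $G_v$ is a positive multiple of $I$. Multiples of $I$ with $P_v=e^{-2b_v/n}M_v$ then form an equilibrium, which is globally optimal by Theorem 1. This recovers the recursion of [10]. In this case, the best description does not depend on the future of the network.

In the second example, it does. Let $n=2$ and $\Omega_v=I$. The root has weight $I$ and rate $b$, and its two children have $A_v=\operatorname{diag}(\alpha,0)$. One child is a dropout with weight $pI$, where $0<p<1$. The other is a long packet with weight $(1-p)I$ and rate $b'$. Put $\kappa=1+p\alpha^2$ and $b=\frac12\log\kappa$, and let $b'\to\infty$.

At the root, $\Theta$ tends to $\operatorname{diag}(\kappa,1)$. The whole first packet is spent on the first coordinate, as insurance against the dropout, and $V$ tends to $2p+2$. The alternatives compare as follows:

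- Minimizing only the current error costs $2p+(\kappa+1)/\sqrt\kappa$.
- Propagating entropy powers gives the lower bound $2p+2/\sqrt\kappa$.
- Constraining only the expected total information gives a lower bound that tends to zero.

As $p\to0$ and $\kappa\to\infty$, all three differ from the optimum by unbounded factors.

## 5. Conclusion

We determined the rate-regulation tradeoff for multi-dimensional Gauss–Markov processes over acknowledged networks with arbitrary rates, dropouts, and in-order delays. Linear Gaussian policies dominate all others node by node, every equilibrium of the water-filling recursions is globally optimal, and the water levels quantify the value of information.

The results have limits. For a random network, the number of nodes can grow exponentially with the horizon, and the quantizers of Theorem 4 are not computationally efficient. When each packet has a flat price and silence is free, as in [1], Theorem 2 gives a lower bound but does not identify the optimal trigger. Networks with late or missing acknowledgments, or with reordered packets, remain open.
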